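# Bessel local coefficients are quotients of gamma factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedberg and Goldberg showed that a local coefficient exists for representations of certain $p$-adic classical groups with a minimal Bessel model. We compute this coefficient exactly. The formula holds for every special orthogonal or unitary group, every irreducible representation, and every Bessel model. It yields gamma factors for non-generic representations that do not depend on the model. Using the endoscopic classification, we identify them with the Artin factors of the Langlands parameters.

## 1. Introduction

### 1.1. Definitions

Let $F/\mathbb Q_p$ be finite, and let $E$ be $F$ or a quadratic extension, with involution $x\mapsto\bar x$ and normalized absolute value $|\cdot|$. Let $\psi=\psi_p\circ\mathrm{tr}_{F/\mathbb Q_p}$, where $\psi_p$ is the component of the standard character of $\mathbb A_{\mathbb Q}/\mathbb Q$. Another choice of $\psi$ amounts to rescaling the vectors $e_i$ below. Gamma factors over $E$ are taken with respect to $\psi_E=\psi\circ\mathrm{tr}_{E/F}$.

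Put $X=q_E^{-s}$. For a representation $\sigma$ of $GL_n(E)$, write $\sigma_s=\sigma|\det|^s$, write $\omega_\sigma$ for its central character, and write $\sigma^\dagger$ for its Galois conjugate.

Let $V$ be a nondegenerate quadratic or Hermitian space of dimension $m$, with form linear in the first variable. Put $Q(x)=Q_V(x)=\frac12\mathrm{tr}_{E/F}\langle x,x\rangle$. Let $G=G(V)$ be $SO(V)$ or $U(V)$. A *Bessel datum of length $r\ge0$* is an orthogonal decomposition
$$V=W\oplus Ee_0\oplus\bigoplus_{i=1}^r(Ee_i+Ee_{-i}),$$
where $Q(e_0)\ne0$ and $e_{\pm i}$ are isotropic with $\langle e_i,e_{-i}\rangle=1$.

For $j\geq 0$, let $V_j$ be the same sum with $j$ hyperbolic planes. Let $U_j\subset G(V_j)$ be the unipotent radical of the stabilizer of the flag $\langle e_j\rangle\subset\dots\subset\langle e_j,\dots,e_1\rangle$. Put $\psi(u)=\psi_E(\sum_{i=1}^j\langle ue_{i-1},e_{-i}\rangle)$ and $H=G(W)$. For smooth representations $\pi$ of $G$ and $\tau$ of $H$, the space of Bessel functionals is
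$$\mathcal B(\pi,\tau)=\mathrm{Hom}_{HU_r}(\pi,\tau\otimes\psi).$$
It has dimension at most one if $\pi$ and $\tau$ are irreducible [AGRS; W2; GGP, §15].

For a space $V'\oplus(Ee_++Ee_-)$, a vector $x\in V'$, and $t\in E$ with $\mathrm{tr}_{E/F}\,t=-Q(x)$, define
$$u(x,t):\quad e_+\mapsto e_+,\qquad z\mapsto z+\langle z,x\rangle e_+\ \ (z\in V'),\qquad e_-\mapsto e_--x+te_+ .$$
We give this group the self-dual measure in $x$, times the quotient of the self-dual measures of $E$ and $F$ in $t$. Root groups isomorphic to $E$ inside general linear factors, and their Weyl conjugates, get the self-dual measure. Unipotent radicals get product measures.

Let $P=MN\subset G(V_{r+n})$ be the stabilizer of $\langle e_{r+1},\dots,e_{r+n}\rangle$, so that $M=GL_n(E)\times G$. Define $\dot w$ by
$$\dot we_{\pm(r+i)}=(-1)^{r+n+1-i}e_{\mp(r+n+1-i)}\ \ (1\le i\le n),\qquad \dot we_j=(-1)^ne_j\ \ (|j|\le r),\qquad \dot w|_W=1. \tag{1.1}$$

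Let $\sigma$ be irreducible and generic, with Whittaker functional $\ell$. Let $\pi,\tau$ be irreducible and $0\neq b\in\mathcal B(\pi,\tau)$. For $f$ in the normalized induced representation $\sigma_s\rtimes\pi$, put
$$\Lambda_b(f)=\int_N(\ell\otimes b)(f(\dot wu))\,\psi(u)^{-1}du,\qquad Af(g)=\int_Nf(\dot wug)\,du .$$
Define $\Lambda'_b$ on the target of $A$ by the same formula as $\Lambda_b$. All three are rational in $X$, and there is a nonzero rational function $C$ with
$$\Lambda_b=C(s,\sigma;\pi,\tau)\;\Lambda'_b\circ A \tag{1.2}$$
(see §2). This is the local coefficient of [FG].

### 1.2. Results

Put
$$\Gamma(s,\sigma)=\lambda^n\,\lambda_{E/F}(\psi)^{-n(n-1)/2}\,\omega_{\sigma_s}(a)\,\gamma(2s,\sigma,R,\psi).$$
Here $\lambda_{E/F}$ is Langlands' constant and the last factor is Shahidi's [S3]. The other data are given in the table, where $\gamma_\psi$ is the Weil index and $\eta$ is the quadratic character of $E/F$.

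| case | $R$ | $a$ | $\lambda$ |
|---|---|---|---|
| $E=F$, $m$ even | $\wedge^2$ | $Q(e_0)$ | $\gamma_\psi(Q(e_0)Q_V)^{-1}$ |
| $E=F$, $m$ odd | $\mathrm{Sym}^2$ | $4Q(e_0)$ | $\lvert2\rvert^{-1/2}\gamma_\psi(Q(e_0)Q_W)^{-1}$ |
| $E\ne F$ | $\mathrm{Asai}\otimes\eta^m$ | $Q(e_0)$ | $\gamma_\psi(Q(e_0)Q_V)^{-1}$ |

**Theorem A.** *For each irreducible generic $\sigma$ there is a unique family of nonzero rational functions $\gamma^B(s,\sigma,\pi)$, indexed by all $V$ and all irreducible representations $\pi$ of $G(V)$ and equal to $1$ for $V=0$, such that*
$$C(s,\sigma;\pi,\tau)=\Gamma(s,\sigma)\,\frac{\gamma^B(s,\sigma,\pi)}{\gamma^B(s+\frac12,\sigma,\tau)} \tag{1.3}$$
*for every Bessel datum and all irreducible $\pi,\tau$ with $\mathcal B(\pi,\tau)\neq0$. Moreover:*

1. *The coefficients of $\gamma^B(s,\sigma,\cdot)^{-1}$, expanded in $X^{-1}$, lie in the Bernstein centre of $G$. So $\gamma^B$ depends only on the cuspidal support of $\pi$.*
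2. *$\gamma^B$ is multiplicative in $\sigma$. If $\pi$ is a subquotient of $\sigma'\rtimes\pi'$, with $\sigma'$ irreducible generic and $\pi'$ an irreducible representation of $G(V')$, $V'\ne0$, then*
$$\gamma^B(s,\sigma,\pi)=\gamma(s,\sigma\times\sigma'^\vee)\,\gamma(s,\sigma\times\sigma'^\dagger)\,\gamma^B(s,\sigma,\pi').$$

**Theorem B.** *Let $\phi_\sigma$ and $\phi_\pi$ be the Langlands parameters, viewed as Weil–Deligne representations of $E$. Then*
$$\gamma^B(s,\sigma,\pi)=\gamma(s,\phi_\sigma\otimes\phi_\pi^\vee).$$

For a general parabolic subgroup and Weyl element, the local coefficient is a product of coefficients (1.2) and Rankin–Selberg factors (§2). So these theorems compute it in general.

Theorem A does not use the endoscopic classification, apart from the classical case $\dim V=2$. Theorem B uses it in the form (E1)–(E2) of §7. That classification depends on the twisted weighted fundamental lemma [AGI+], for which a proof is given in the preprint [HD].

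### 1.3. Earlier work and what is new

Friedberg and Goldberg [FG] proved existence and meromorphy of $C$ for split orthogonal and quasi-split unitary groups. They assumed minimality of the model and, in the unitary case, uniqueness. They did not compute $C$. Uniqueness is now known, and Bessel models of induced representations were analysed in [GGP, MW]. I therefore do not claim the bare existence of $C$ as new.

Exact formulas were known in two situations.

- **Generic representations.** Shahidi computed Whittaker local coefficients [S3]. The Rankin–Selberg gamma factors of generic representations were identified with his by Soudry, Kaplan [K], Morimoto [Mo], and Cheng–Wang [CW]. Girsch and Kurinczuk [GK] treat Shahidi's factors in families.
- **Unramified representations.** The zeta integrals built from general Bessel models [GPR, JZ] have been computed at unramified places [So].

Gamma factors for non-generic representations can also be defined by doubling [LR, CFK], which is a different construction.

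To my knowledge, three things are new: formula (1.3) for arbitrary pairs, including pairs of non-generic supercuspidals; the independence of $\gamma^B$ from the model; and Theorem B. This carries out the extension of the Langlands–Shahidi method proposed in [FG].

The proof uses Shahidi's local–global method and Deligne's highly ramified twists. Its two main additional steps are these. We treat $C^{-1}$ as an operator on all smooth representations, so that totally definite groups suffice for the global argument when $r=0$. We then reach $r>0$ by letting an anisotropic vector degenerate to an isotropic one.

## 2. Existence and multiplicativity

Write $\mathfrak Z(\cdot)$ for the Bernstein centre. We use the following fact [B]. If $L$ is a Levi subgroup of a reductive group $H$, then $\mathfrak Z(H)$ acts on induced representations and Jacquet modules through a homomorphism $\mathfrak Z(H)\to\mathfrak Z(L)$, which is finite over each component of $H$.

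For now let $\pi$ be any smooth representation, and let $\sigma$ have finite length and a unique Whittaker functional. Regard $I=\sigma_s\rtimes\pi$ as a $\mathbb C[X^{\pm1}]$-module. For $f\in I$, the coefficient of $X^k$ in $u\mapsto f(\dot wu)$ has compact support, and it vanishes for $k\ll0$. So the integrals with $b$ omitted define formal series
$$\Lambda(f)\in\pi((X)),\qquad \Lambda'(f')\in\pi((X^{-1})),$$
and $\Lambda_b=b\circ\Lambda$. Let $I^0\subset I$ consist of the functions supported in $P\dot wN$. Let $J$ denote $\psi$-coinvariants under the relevant $U_j$. Then $\Lambda$ identifies $J(I^0)$ with $J(\pi)[X^{\pm1}]$.

**Lemma 1.** *Let $\tau$ be irreducible. There is a nonzero $D\in\mathbb C[X]$, independent of $\pi$ and $b$, such that $D\Lambda_b$ takes values in $\tau[X^{\pm1}]$. If $D(q_E^{-s})\ne0$, then $b\mapsto\Lambda_b$ is a bijection $\mathcal B(\pi,\tau)\to\mathcal B(\sigma_s\rtimes\pi,\tau)$.*

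*Proof.* We use the orbit method, as in [FG, MW]. View $P\backslash G(V_{r+n})$ as a space of isotropic $n$-planes. Each $U_{r+n}$-orbit contains a unique plane
$$Y=\langle e_i:i\in\mathcal I\rangle\oplus Y_0,\qquad 0\notin\mathcal I,\quad Y_0\subset V_0 .$$
Stratify by $\mathcal I$ and the $G(V_0)$-orbit of $Y_0$. The contribution of a stratum to $J(I)$ is the space of sections of an $H$-equivariant sheaf on that orbit.

The stalk at $Y$ vanishes if $\psi$ is nontrivial on $U_{r+n}\cap N_Y$, where $N_Y$ is the unipotent radical of the stabilizer of $Y$. The Lie algebra of $N_Y$ is spanned by the maps $y\wedge z=\langle\cdot,z\rangle y-\langle\cdot,y\rangle z$ with $y\in Y$, $z\in Y^\perp$. Testing $e_i\wedge e_{1-i}$ for $i\geq2$, and $e_1\wedge z$ for $z\in V_0$, shows that a nonzero stalk requires:

- $i\in\mathcal I\Rightarrow i-1\in\mathcal I$, and $1-i\in\mathcal I\Rightarrow-i\in\mathcal I$, for $2\le i\le r+n$;
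- $1\notin\mathcal I$, because $e_0\notin Y_0$;
- $Y_0\subset W$ if $-1\notin\mathcal I$.

So $Y$ is spanned by the lowest $n-t$ vectors $e_{-r-n},e_{-r-n+1},\dots$ and a subspace $Y_0\subset W$ of some dimension $t$. The case $t=0$ is the open cell.

For $t>0$, each of the finitely many $H$-orbits of $Y_0$ contributes a representation induced from the parabolic subgroup $\mathrm{Stab}_H(Y_0)$. Its unipotent radical lies in $N_Y$, so it acts trivially on the stalk. The elements $e_i\wedge y$, with $-i\in\mathcal I$ and $y\in Y_0$, show that the stalk is a quotient of (a Jacquet module of $\sigma$)$\,\otimes\,\pi[X^{\pm1}]$.

Let $z\in GL(Y_0)$ be the scalar given by a uniformizer. On the stalk it satisfies $\prod_i(z-c_iX^t)=0$, with constants $c_i\ne0$ independent of $\pi$. Over the Bernstein component of $\tau$, it also satisfies a monic polynomial $h$ with coefficients in $\mathfrak Z(H)$. Hence $\prod_ih(c_iX^t)$ kills that component of the contribution.

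The product $\tilde D$ of these elements over all strata kills that component of $J(I/I^0)$. Let $D$ be its value at $\tau$. Then $D\Lambda_b(f)=\Lambda_b(\tilde Df)$ is a Laurent polynomial. If $D(q_E^{-s})\ne0$, restriction of Bessel functionals to $I^0$ is injective, and $b\mapsto\Lambda_b$ is its inverse. ∎

For irreducible data, $A$ is rational and generically bijective [W1, §IV]. Lemma 1 and multiplicity one therefore give (1.2).

**General parabolic subgroups.** Lift Weyl elements by reduced words in
$$\dot s_1:\ e_{\pm1}\mapsto-e_{\mp1},\ e_0\mapsto-e_0;\qquad \dot s_j:\ e_{\pm j}\mapsto e_{\pm(j-1)},\ e_{\pm(j-1)}\mapsto-e_{\pm j}\quad(j\ge2).$$
These are Tits representatives in the orthogonal group of the $F$-span of the $e_i$. They satisfy the braid relations, and a lift carrying one simple root group to another respects $\psi$. The element (1.1) is such a lift.

Applying Lemma 1 repeatedly gives a functional $\Lambda_\nu$ on $\sigma_{1,s_1}\times\dots\times\sigma_{k,s_k}\rtimes\pi$, where $\nu=(s_i)$. Since $D$ does not depend on the representation of the classical factor, $\Lambda_\nu$ is rational with denominator $\prod D_i(q_E^{-s_i})$. Away from the zeros of this denominator it spans the Bessel space. It is characterized by being the Jacquet integral on functions supported in the open cell.

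So every $w$ that permutes and inverts the blocks has a local coefficient. As in [S1, §3], this is the product of the coefficients of the elementary steps in a reduced decomposition of $w$. Each step can be computed in the Levi subgroup where it takes place, because the functionals are compatible with induction in stages (compare them on the open cell).

A step inverting the last block contributes (1.2). It may replace $\pi$ by its conjugate under $1_W\oplus(-1_{W^\perp})$. This does not change (1.2), since that conjugation preserves all the other data.

A step exchanging $\sigma'\times\sigma''$ contributes $\gamma(0,\sigma'\times\sigma''^\vee)$, by [S2]. Our representatives absorb the sign in that formula, as one checks on $GL_2$ from Tate's functional equation.

We record two cases. If $\sigma$ is the generic subquotient of $\sigma_1\times\sigma_2$, then, since $\Lambda$ and $A$ are functorial in $\sigma$,
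$$C(s,\sigma;\pi,\tau)=C(s,\sigma_1;\pi,\tau)\,C(s,\sigma_2;\pi,\tau)\,\gamma(2s,\sigma_1\times\sigma_2^\dagger). \tag{2.1}$$
After a general unramified twist of $\sigma'$,
$$C(s,\sigma;\sigma'\rtimes\pi',\tau)=\gamma(s,\sigma\times\sigma'^\vee)\,\gamma(s,\sigma\times\sigma'^\dagger)\,C(s,\sigma;\pi',\tau). \tag{2.2}$$

The function $\Gamma$ also satisfies (2.1). So it suffices to prove the theorems for unitary supercuspidal $\sigma$, and to define $\gamma^B$ for other $\sigma$ as the product over the cuspidal support.

## 3. The local coefficient as an operator

An *operator* is a natural endomorphism $\theta$ of the forgetful functor from smooth representations of $G$ to vector spaces. It is determined by its action on $C_c^\infty(G)$ under left translation, because $\theta(\pi(\varphi)v)=\pi(\theta\varphi)v$. The operators commuting with $G$ form $\mathfrak Z(G)$.

A *series* is a sum $\sum\theta_kX^{-k}$ of operators such that, for each compact open subgroup $K$, the operator $\theta_k$ kills $K$-fixed vectors for $k\ll0$.

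**Lemma 2.** *Let $\sigma$ be irreducible. For every smooth $\pi$, the function $Af$ has an expansion in $X^{-1}$ that is natural in $\pi$. There is a series $\kappa$, commuting with $H$, such that*
$$\Lambda'(Af)=\kappa\,\Lambda(f)\qquad(f\in I^0).$$
*For irreducible $\pi,\tau$ and $b\in\mathcal B(\pi,\tau)$, we have $b\circ\kappa=C^{-1}b$.*

*Proof.* We adapt the rationality argument of [W1, §IV.1]. Let $\pi$ lie in a fixed Bernstein component. The formal series $Af(1)$ in $X$ depends only on the image of $f$ in the Jacquet module $I_N$, and it is a Laurent polynomial for $f\in I^0$. Let $z\in GL_n(E)$ be the scalar given by a uniformizer. Then $A(zf)(1)=cX^{-n}Af(1)$ for a constant $c\neq0$.

By the geometric lemma, $(I/I^0)_N$ has a finite filtration on whose pieces $z$ acts as $X^{k_i}\zeta_i$, with $k_i>-n$. Here $\zeta_i$ is a central element of a Levi subgroup, acting on a Jacquet module of $\sigma\otimes\pi$. Since $\zeta_i^{-1}$ is integral over $\mathfrak Z(G)$, we have $h_i(\zeta_i)=0$ for a polynomial $h_i$ over $\mathfrak Z(G)$ with $h_i(0)=1$, independent of $\pi$.

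Put $D=\prod h_i(cX^{-n-k_i})$. Then $DAf$ is a Laurent polynomial, and $D$ is invertible in $\mathfrak Z(G)[[X^{-1}]]$. The required expansion is $D^{-1}(DAf)$.

Let $Z_n$ be the upper unipotent subgroup of $GL_n(E)$. The map $\Lambda'\circ A$ is $(Z_nN,\psi)$-equivariant, and $\Lambda$ identifies the $(Z_nN,\psi)$-coinvariants of $I^0$ with $\pi[X^{\pm1}]$. This defines $\kappa$. It commutes with $H$ because $\dot w$ does. The last assertion is (1.2). ∎

Suppose $r=0$. Conjugating by the scalar $\alpha\in GL_n(E)$ shows that replacing $e_0$ by $\alpha e_0$ multiplies $\kappa$ by $\omega_{\sigma_s}(\alpha\bar\alpha)^{-1}$. Hence
$$\Gamma\kappa\ \text{ depends only on the line }Ee_0. \tag{3.1}$$

## 4. The case $n=1$, $r=0$

Put $[j]=\bigoplus_{i=0}^{j-1}|\cdot|^{(j-1)/2-i}$. For $V\neq0$, the semisimplified parameter $\phi^0_V$ of the trivial representation is:

- $[m]$ in the unitary case;
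- $[m-1]$ in the odd orthogonal case;
- $[m-1]\oplus\eta_V$ in the even orthogonal case, where $\eta_V$ is the discriminant character.

Put $\phi^0_0=0$ and, for any $n$,
$$C^0(s,\sigma)=\Gamma(s,\sigma)\,\gamma(s,\phi_\sigma\otimes\phi^0_V)\big/\gamma(s+\tfrac12,\phi_\sigma\otimes\phi^0_W).$$

In this section $\sigma_s=\chi$ is a character, $e=e_0$, and $\rho=(m+[E:F]-1)/2$. Let $g_e$ be the reflection in $e$, and put $g_{x,t}z=z+t^{-1}\langle z,x\rangle x$.

Let $w_0$ exchange $e_{\pm1}$ and fix $V$. For $t\ne0$, a direct calculation gives $w_0u(x,t)w_0=p\,w_0u(x/\bar t,1/t)$, where $p$ stabilizes $Ee_1$ and has Levi component $(1/\bar t,g_{x,t})$. This substitution preserves $|t|^{-\rho}du$. Making it, and then inverting the variable, gives
$$Af(\dot wu')=\int_N\chi(-t)|t|^{-\rho}\,\pi(g_{x,t}g_e)\,f(\dot wu(x,t)^{-1}u')\,du .$$

Fix a lattice $L\subset V$ and a fractional ideal $\mathfrak a\supset\langle L,L\rangle$. Let $\Omega_j$ be the group of $u(x,t)$ with $x\in p^{-j}L$ and $t\in p^{-2j}\mathfrak a$. For irreducible $\pi$, the series $\kappa v$ is then the coefficientwise limit of the expansions of
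$$\kappa_jv=\int_{\Omega_j}\chi(-t)|t|^{-\rho}\,\psi_E(-\langle e,x\rangle)\,\pi(g_{x,t}g_e)v\,du. \tag{4.1}$$
This integral is computed for $\mathrm{Re}\,\chi\gg0$.

**Lemma 3.** *For trivial $\pi$ and $\tau$, we have $C=C^0$.*

*Proof.* Fourier inversion in $\mathrm{tr}\,t$ gives $\kappa_j=\chi(-1)\int_FT_1(y)T_2(y)\,dy$, where
$$T_1(y)=\int_{p^{-2j}\mathfrak a}\chi(t)|t|^{-\rho}\psi_E(-yt)\,dt,\qquad T_2(y)=\int_{p^{-j}L}\psi(-yQ(x))\,\psi_E(-\langle e,x\rangle)\,dx .$$
Let $j$ be large. If $e/y\notin p^{-j}L$, averaging over translations by a fixed large lattice shows that $T_2(y)=0$. Otherwise $yp^{-2j}$ is large, so
$$T_1(y)=\gamma(1-\rho,\chi)^{-1}\chi(y)^{-1}|y|^{\rho-1},\qquad T_2(y)=\gamma_\psi(-yQ_V)\,|y|^{-m/2}\,\psi(Q(e)/y).$$
Substituting $y\mapsto-Q(e)/y$ gives the stable integral
$$\kappa=\gamma(1-\rho,\chi)^{-1}\chi(Q(e))^{-1}\int_F\gamma_\psi(yQ(e)Q_V)\,\chi(y)\,\psi(-y)\,\frac{dy}{|y|_F}. \tag{4.2}$$

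If $\dim_FV$ is even, then $\gamma_\psi(yQ(e)Q_V)=\eta'(y)\gamma_\psi(Q(e)Q_V)$, with $\eta'=\eta_V$ or $\eta^m$. The integral equals $\gamma_\psi(Q(e)Q_V)/\gamma(0,\chi|_F\eta',\psi)$, and this proves the lemma.

If $E=F$ and $m=1$, then (4.1) is a Tate integral, equal to $|2|^{1/2}\chi(4Q(e))^{-1}\gamma(0,\chi^2)^{-1}$. Comparing with (4.2), and writing $\langle y\rangle$ for the form $x\mapsto yx^2$, gives
$$\int_F\gamma_\psi(\langle y\rangle)\chi(y)\psi(-y)\frac{dy}{|y|}=|2|^{1/2}\chi(4)^{-1}\frac{\gamma(\frac12,\chi)}{\gamma(0,\chi^2)} .$$
For general odd $m$, we have $\gamma_\psi(yQ(e)Q_V)=\gamma_\psi(\langle y\rangle)\,\eta_W(y)\,\gamma_\psi(Q(e)Q_W)$. Insert the last display, with $\chi\eta_W$ in place of $\chi$, into (4.2). ∎

Say that $\chi$ is *attached to* $c\in F^\times$ if $\chi(1+z)=\psi_E(cz)$ whenever $|z|\le|c|^{-2/3}$. Such characters exist for large $|c|$. For a fixed parameter $\phi$ and large $|c|$, Deligne's formula [D, Lemme 4.16] gives
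$$\gamma(s,\phi\otimes\chi)=\det\phi(c)^{-1}\,\gamma(s,\chi)^{\dim\phi}. \tag{4.3}$$

**Lemma 4.** *Fix irreducible $\pi,\tau$ with $\mathcal B(\pi,\tau)\ne0$. If $\chi$ is attached to $c$ and $|c|$ is large, then $C=C^0$.*

*Proof.* Fix $v$ with $b(v)\ne0$. Fix an ultrametric norm on $V$ with $|\langle x,y\rangle|\le\|x\|\|y\|$. Put $\epsilon=|c|^{-2/3}$. For $u=u(x,t)$ with $t\ne0$, put $\mu=\max(\|x\|,|t|^{1/2})$ and
$$B_u=\{u(y,t'):\ \|y\|\le\epsilon|t|/\mu,\ \ |t'|\le\epsilon|t|^2/\mu^2\}.$$
This is a compact open subgroup. We have $u\cdot u(y,t')=u(x_1,t_1)$, where $x_1=x+y$ and $t_1=t+t'-\langle y,x\rangle$. So $|t|$ and $\mu$ are constant on $uB_u$, and for small $\epsilon$ these cosets partition $\Omega_j\cap\{t\ne0\}$.

Write $T_{a,a'}z=\langle z,a'\rangle a$. From $\langle x_1,x\rangle=t'-\bar t-t_1$ we obtain
$$g_{x,t}^{-1}g_{x_1,t_1}=1-\frac{T_{x,y}}{\bar t}+\frac{T_{y,x_1}}{t_1}+\frac{t'\,T_{x,x_1}}{\bar t\,t_1}=1+O(\epsilon),$$
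uniformly in $u$. So $\pi(g_{x,t}g_e)v$ is constant on each coset.

On $uB_u$, the scalar part of the integrand in (4.1) is a constant times the character
$$u(y,t')\mapsto\psi_E\big(c(t'-\langle y,x\rangle)/t-\langle y,e\rangle\big).$$
Its integral vanishes unless this character is trivial. If it is trivial, taking first $t'=-\langle y,y\rangle/2$ and then $y=0$ gives
$$\|x+\bar te/c\|\ll|c|^{-1/3}\mu,\qquad |t-\bar t|\ll|c|^{-1/3}\mu^2 .$$
Since $t+\bar t=-\langle x,x\rangle$, the second bound gives $\mu\ll\|x\|$. Hence, with $\alpha=-\bar t/c$, we have $x=\alpha(e+o(1))$ and $t=-\alpha\bar\alpha(\langle e,e\rangle/2+o(1))$. So $g_{x,t}g_e=1+o(1)$ uniformly, and this element fixes $v$.

Thus (4.1) is $v$ times its value for the trivial representation. Apply Lemma 3. ∎

## 5. The unramified computation

In this section $p$ is odd and $\psi$ has conductor $\mathcal O_F$. The algebra $E$ is $F$, the unramified quadratic extension, or $F\times F$, and $\mathcal O=\mathcal O_E$. We assume that $Q(e_0)$ is a unit and that $e_0$ lies in a self-dual lattice $L_0\subset V_0$. Put $L_j=L_0\oplus\bigoplus_{1\le i\le j}\mathcal Oe_{\pm i}$.

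The next formula is of the type found in [GPR, So]. We prove it in our normalization, following the idea of [GPR] of reducing to the doubling integral.

**Lemma 5.** *Let $r=0$, and let $\sigma,\pi,\tau$ be unitary and unramified. Let $v^\circ\in\pi$ be spherical, with $g\mapsto b(\pi(g)v^\circ)$ bounded. Let $f^\circ$ be spherical with $\ell(f^\circ(1))=v^\circ$. Then for $\mathrm{Re}\,s\gg0$,*
$$\Lambda_b(f^\circ)=\frac{L(s+\frac12,\sigma\times\tau^\vee)}{L(s+1,\sigma\times\pi^\vee)\,L(2s+1,\sigma,R)}\;b(v^\circ).$$

*Proof.* For lattices $L',L''$, let $[L':L'']\in E^\times/\mathcal O^\times$ be the determinant of a linear map carrying $L'$ onto $L''$. Write $v[gL_r]=\pi(g)v^\circ$. Let $\chi$ be unramified and $\xi=\chi|\cdot|^\rho$. Put
$$d_m(\xi)=\prod_{0\le j<\lfloor m/2\rfloor}L(-2j,\xi^2)\quad(E=F),\qquad d_m(\xi)=\prod_{0\le j<m}L(-j,\xi|_F\,\eta^j)\quad(E\ne F).$$
Then $d_{m+2}(\xi)=d_2(\xi)\,d_m(\xi|\cdot|^{-1})$ and $d_{m+1}(\xi)/d_m(\xi)=L(1,\chi,R)$.

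The unramified doubling formula [PSR, §6; Li, §3] says that for a self-dual lattice $L$,
$$\sum_{L'\text{ self-dual}}\xi([L':L'\cap L])\,v[L']=\frac{L(1,\chi\times\pi^\vee)}{d_m(\xi)}\,v[L]. \tag{5.1}$$
This identity and those of Steps 1 and 2 are identities of formal power series.

*Step 1: an integral.* Let $L,L'$ be self-dual lattices in a space $V'$, and let $e\in L$ be primitive. For $u=u(x,t)$, let $\iota(u)$ be the index in $L'\oplus\mathcal O$ of
$$\{(z,\beta)\in L'\oplus\mathcal O:\ z-\beta x\in L,\ \ \langle z,x\rangle+\beta t\in\mathcal O\}.$$
We claim that
$$\int\xi(\iota(u))\,\psi_E(\pm\langle e,x\rangle)\,du=\frac{\mathbf 1_{L'}(e)}{d_2(\xi)}\;(\xi|\cdot|^{-1})([L':L'\cap L]). \tag{5.2}$$

Let $\beta_0$ generate $\{\beta\in\mathcal O:\beta x\in L+L'\}$. Choose $z_0\in L'$ with $z_0-\beta_0x\in L$, and put $y=\langle z_0,\beta_0x\rangle+\beta_0\bar\beta_0t$. The first condition defines a sublattice of index $[L':L'\cap L]\beta_0$. On it, $\langle z,x\rangle+\beta t$ has image $\bar\beta_0^{-1}(\mathcal O+y\mathcal O)/\mathcal O$ in $E/\mathcal O$. Hence
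$$\iota(u)=[L':L'\cap L]\,\beta_0\bar\beta_0\,\mathrm{den}(y),$$
where $\mathrm{den}(y)$ generates the denominator ideal of $y$. Moreover,
$$y+\bar y=\langle z_0,z_0\rangle-\langle z_0-\beta_0x,z_0-\beta_0x\rangle\in\mathcal O .$$

If $E=F$, this gives $\mathrm{den}(y)=1$. Otherwise, integrating $\xi(\mathrm{den}(y))$ over $t$ gives $|\beta_0|^{-1}L(-1,\xi|_F)/L(0,\xi|_F)$.

It remains to integrate $\Xi(\beta_0)\psi_E(\pm\langle e,x\rangle)$ over $x$, where $\Xi=\xi^2$ if $E=F$, and $\Xi(\beta)=\xi(\beta\bar\beta)|\beta|^{-1}$ otherwise. Write $\Xi(\beta_0)$ as $L(0,\Xi)^{-1}\sum_{\mathfrak b\subset\mathcal O}\Xi(\mathfrak b)\mathbf 1_{\mathfrak b^{-1}(L+L')}(x)$. Since $e$ is primitive, only $\mathfrak b=\mathcal O$ contributes. The integral is $\mathbf 1_{L'}(e)\,\mathrm{vol}(L+L')/L(0,\Xi)$, and (5.2) follows.

Let $\tilde L,\tilde L'$ be $L,L'$ with $\mathcal Oe_\pm$ added. The formula for $u(x,t)$ gives two other descriptions of $\iota(u)$:

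- (a) $\iota(u)=\alpha\,[L':L'\cap gL]$, where $(\alpha,g)$ is the Levi component in an Iwasawa decomposition of $w_0u^{-1}w_0$;
- (b) $\iota(u)=[u\tilde L':u\tilde L'\cap\tilde L]$.

For (a), note that $w_0u^{-1}w_0\tilde L\cap e_+^\perp$ consists of the vectors $z+\beta e_+$ with $\beta\in\mathcal O$ that satisfy the two conditions above.

*Step 2: $n=1$ and any $r$.* Here $v^\circ$ may be a spherical Hecke eigenvector in any smooth $\pi$. Put
$$\mathcal S_j(\xi)=\sum_{L'}\xi([L':L'\cap L_j])\,b(v[L']).$$
The sum is over self-dual lattices $L'\subset V_j$ containing $e_j$, extended to $V$ by the $\mathcal Oe_{\pm i}$ with $i>j$. By (5.1), (a) and (5.2),
$$\frac{L(1,\chi\times\pi^\vee)}{d_m(\xi)}\,\Lambda_b(f^\circ)=d_2(\xi)^{-1}\,\mathcal S_r(\xi|\cdot|^{-1}).$$

For $j\ge1$, only lattices in which $e_j$ is primitive contribute to $\mathcal S_j$. To see this, write $L'=u\cdot(\alpha_j,\dots,\alpha_1,g_0)L_j$ with $u\in U_j$. If $b(v[L'])\ne0$, then $\psi$ is trivial on the stabilizer of $L'$ in $U_j$. This forces $\alpha_i/\alpha_{i-1}\in\mathcal O$ and $\alpha_1e_0\in g_0L_0$. Since $Q(e_0)$ is a unit, we get $\alpha_j\bar\alpha_j\in\mathcal O$. But $e_j\in L'$ means $\alpha_j^{-1}\in\mathcal O$, so $\alpha_j$ is a unit.

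The remaining lattices are the $u(x,t)\tilde L'$ with $L'\subset V_{j-1}$ self-dual, and the stabilizer of $\tilde L'$ has volume one. So (b) and (5.2) give
$$\mathcal S_j(\xi)=d_2(\xi)^{-1}\mathcal S_{j-1}(\xi|\cdot|^{-1}).$$
Finally, $\mathcal S_0$ is the sum (5.1) for $W$. Altogether,
$$\frac{L(1,\chi\times\pi^\vee)}{d_m(\xi)}\,\Lambda_b(f^\circ)=\frac{L(\frac12,\chi\times\tau^\vee)}{d_{m+1}(\xi)}\,b(v^\circ),$$
which is the formula for $n=1$.

*Step 3: general $n$.* Take $\sigma=\chi_1\times\dots\times\chi_n$ with $\mathrm{Re}\,\chi_1\gg\dots\gg\mathrm{Re}\,\chi_n\gg0$, and let $\ell$ be the Jacquet integral. All integrals converge absolutely, and $\Lambda_b$ is the $n$-fold iterate of Step 2. We obtain the stated quotient times $\prod_{i<j}L(1,\chi_i/\chi_j)^{-1}$. By the Casselman–Shalika formula, this extra factor is the value of $\ell$ on the spherical vector. Each coefficient of the resulting power series identity is a regular function of the Satake parameter of $\sigma$, so the identity holds for all $\sigma$. ∎

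## 6. The global identity

A *global model* of $V$ consists of:

- a totally real field $k$ with a place $\mathfrak p$ such that $k_{\mathfrak p}=F$;
- $\mathbf E=k$, or a CM quadratic extension of $k$, with $\mathbf E_{\mathfrak p}=E$;
- a totally positive definite space $\mathbf V$ with $\mathbf V_{\mathfrak p}=V$, together with one or two orthogonal bases;
- a finite set $S$ of places containing $\mathfrak p$, the infinite places, and at least one more finite place.

We require that outside $S$ the bases span the same lattice and the hypotheses of §5 hold. In the unitary case we also require that no place of $S$ splits in $\mathbf E$.

Such models exist. Rescale an orthogonal basis of $V$ by elements of $F^\times$ so that its norms are totally positive elements of $k$. Its $k$-span is a quadratic space, in which we may choose any second orthogonal basis. Next choose $S$, then choose $\mathbf E$ nonsplit on $S$, and finally add the ramified places of $\mathbf E/k$ to $S$. We use the standard additive character of $\mathbb A_k/k$.

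Let $\mathbf G=G(\mathbf V)$, and let $K^S$ be the stabilizer of the lattice outside $S$. Let $\mathcal A$ be the space of smooth functions on $\mathbf G(k)\backslash\mathbf G(\mathbb A)/\mathbf G(k_\infty)K^S$.

**Lemma 6.** *If an operator $\theta$ satisfies $(\theta\Phi)(1)=0$ for all $\Phi\in\mathcal A$, then $\theta=0$. The same holds with $T\mathcal A$ in place of $\mathcal A$, where $T$ is a nonzero spherical Hecke operator at one place outside $S$.*

*Proof.* For $\varphi\in C_c^\infty(G)$, the hypothesis gives $\int_G(\theta\varphi)(g)\Phi(g)\,dg=0$ for all $\Phi$. The group $\mathbf G(k)$ is discrete in $\mathbf G(\mathbb A_f)$. So after shrinking the level at the extra finite place of $S$, any given compact subset of $G$ injects into the adelic quotient. Hence $\theta\varphi=0$. For the second assertion, apply the same argument to $\theta\varphi\otimes T$. ∎

Let $e_0$ be the last vector of one of the bases, and let $\mathbf W$ be the span of the others. Let $\pi$ and $\tau$ be irreducible spaces of automorphic forms on $\mathbf G$ and $G(\mathbf W)$. Let $b=b_\tau$ be restriction followed by orthogonal projection to $\tau$. Assume that $b\ne0$ on $\pi\cap\mathcal A$. Then $\pi$ and $\tau$ are trivial at infinity and unramified outside $S$. By multiplicity one, $b$ is a product of local functionals.

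Let $\Sigma$ be a cuspidal representation of $GL_n(\mathbb A_{\mathbf E})$, unramified outside $S$. Write $Z(s,\cdot)=L^S(s,\cdot)/L^S(1-s,\cdot^\vee)$.

At a real place, $U_n$ is the unipotent radical of a minimal parabolic subgroup. The Jacquet integral on $\chi_1\times\dots\times\chi_n\rtimes1$ is entire and spans the space of continuous $\psi$-equivariant functionals [Wal, Theorem 15.4.1]. The local component of $\Sigma$ is a quotient of a principal series. So (1.2) and (2.1) hold at real places too, by the argument of [S1, §3].

**Lemma 7.** *We have*
$$\prod_{\mathfrak q\in S}C(s,\Sigma_{\mathfrak q};\pi_{\mathfrak q},\tau_{\mathfrak q})=\frac{Z(s,\Sigma\times\pi^\vee)\,Z(2s,\Sigma,R)}{Z(s+\frac12,\Sigma\times\tau^\vee)},\qquad \prod_{\mathfrak q\in S}\Gamma(s,\Sigma_{\mathfrak q})=Z(2s,\Sigma,R).$$
*At real places, $C=C^0$.*

*Proof.* Form the Eisenstein series of $f\in\Sigma_s\rtimes\pi$. Take its $(U_n,\psi)$-coefficient, restrict it to $G(\mathbf W)$, and project to $\tau$. Both integrations are over compact quotients. Since $\mathbf V$ is anisotropic, the root argument of Lemma 1 shows that only the open cell contributes. So the result is $\prod_{\mathfrak q}\Lambda_{b_{\mathfrak q}}(f_{\mathfrak q})$ for $\mathrm{Re}\,s\gg0$.

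Outside $S$, the Gindikin–Karpelevich formula says that $A$ multiplies the spherical section by
$$\frac{L(s,\Sigma\times\pi^\vee)\,L(2s,\Sigma,R)}{L(s+1,\Sigma\times\pi^\vee)\,L(2s+1,\Sigma,R)}.$$
As usual, this gives the meromorphic continuation of $L^S(s,\Sigma\times\pi^\vee)$, and likewise for $\tau$. The Eisenstein series of $f$ and of $Af$ are equal. Applying Lemma 5 to both sides gives the first identity.

The second identity follows from Shahidi's functional equation [S3] and the product formulas for Weil indices, Langlands constants, absolute values and $\omega_\Sigma$.

For the last assertion, (2.1) reduces us to $n=1$, and rescaling as in (3.1) reduces us to $\langle e_0,e_0\rangle=1$. Take $k=\mathbb Q$, $\mathbf E=\mathbb Q$ or $\mathbb Q(i)$, the standard form, $S=\{2,3,\infty\}$, and $\pi=\tau=1$. Let $\Sigma$ be a Hecke character, unramified outside $S$, with the given archimedean component. Both $C$ and $C^0$ satisfy the first identity, and they agree at $2$ and $3$ by Lemma 3. So they agree at infinity. ∎

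From now on, $\sigma$ is unitary supercuspidal. There is a cuspidal $\Sigma$ with $\Sigma_{\mathfrak p}=\sigma$ that is unramified at all other finite places [He, Appendice 1; S3, Proposition 5.1]. Twist it by a Hecke character that is trivial at $\mathfrak p$, unramified outside $S$, and attached to a large $c_{\mathfrak q}$ at each finite $\mathfrak q\in S\setminus\{\mathfrak p\}$. Such a character exists because its archimedean components are unrestricted. We call the resulting $\Sigma$ *deep*. Put
$$\mathcal G(s,\pi)=Z(s,\Sigma\times\pi^\vee)\prod_{\mathfrak q\in S\setminus\{\mathfrak p\}}\gamma(s,\phi_{\Sigma_{\mathfrak q}}\otimes\phi^0_{\mathbf V_{\mathfrak q}})^{-1}.$$

By (2.1) and Lemmas 4 and 7, we have $C=C^0$ at every place of $S\setminus\{\mathfrak p\}$ once $\Sigma$ is sufficiently deep. Hence
$$C(s,\sigma;\pi_{\mathfrak p},\tau_{\mathfrak p})=\Gamma(s,\sigma)\,\mathcal G(s,\pi)\big/\mathcal G(s+\tfrac12,\tau). \tag{6.1}$$

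## 7. Construction and identification of $\gamma^B$

**Proposition 8.** *There are series $\Theta_V$ with coefficients in $\mathfrak Z(G(V))$, compatible with isometries, such that $\Theta_0=1$ and*
$$\Theta_V(s)=\Gamma(s,\sigma)\,\Theta_W(s+\tfrac12)\,\kappa \tag{7.1}$$
*for every datum of length $0$. In every global model, for $\Phi\in\pi\cap\mathcal A$ and all sufficiently deep $\Sigma$, the series $(\Theta_V\Phi)(1)$ is the expansion of a rational function, and*
$$(\Theta_V\Phi)(1)=\mathcal G(s,\pi)^{-1}\Phi(1). \tag{7.2}$$

*Proof.* We use induction on $m$. For an anisotropic vector $e$, let $\Theta^e$ be the right side of (7.1) with $e_0=e$. It is a well-defined series because $\kappa$ commutes with $H$.

Suppose $e$ is the last vector of a basis in a global model. Decompose the automorphic forms on $G(\mathbf W)$ into irreducible spaces $\tau$. The restrictions of $\Phi$ and of all coefficients of $\kappa\Phi$ have a common level, so only finitely many $\tau$ occur. By Lemma 2, the induction hypothesis and (6.1),
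$$(\Theta^e\Phi)(1)=\sum_\tau\frac{\Gamma(s,\sigma)\,(b_\tau\Phi)(1)}{\mathcal G(s+\frac12,\tau)\,C(s,\sigma;\pi_{\mathfrak p},\tau_{\mathfrak p})}=\mathcal G(s,\pi)^{-1}\Phi(1).$$
The right side does not involve $e$. By Lemma 6, $\Theta^e=\Theta^{e'}$ whenever $e$ and $e'$ are the last vectors of two bases in one global model.

Now let $e,e'$ be arbitrary anisotropic vectors. By (3.1), $\Theta^e$ depends only on $Ee$, so we may assume $m\geq2$. By transport of structure, $\Theta^{ge}=g\Theta^eg^{-1}$ for $g\in G$. The map $(g,\alpha)\mapsto\alpha ge$ is open. So any one coefficient of $\Theta^e$, applied to any one vector, is a locally constant function of $e$.

We may therefore perturb and rescale $e'$ so that $e,e'$ span a nondegenerate plane and $\langle e,e'\rangle\in F$. Then $e'$ lies in the $F$-span of an orthogonal basis ending in $e$. Rescale this basis as in §6, and perturb $e'$ into its $k$-span. Both vectors now occur in one global model.

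Thus $\Theta^e$ is independent of $e$. Call it $\Theta_V$. The relation $\Theta^{ge}=g\Theta^eg^{-1}$ shows that it is central. ∎

For irreducible $\pi$, let $\Theta_V(s;\pi)$ be the scalar series by which $\Theta_V$ acts. Take a datum of length $0$. The Bernstein components of $\pi|_H$ are finitely generated, by [AAG, Theorem E] applied to $H\subset G\times H$. So $\pi|_H$ has an irreducible quotient $\tau$. For any such $\tau$, (7.1) gives
$$\Theta_V(s;\pi)=\Gamma(s,\sigma)\,\Theta_W(s+\tfrac12;\tau)\big/C(s,\sigma;\pi,\tau).$$
By induction, this is a nonzero rational function. Define
$$\gamma^B(s,\sigma,\pi)=\Theta_V(s;\pi)^{-1}.$$
This proves (1.3) for $r=0$, the uniqueness assertion, and part 1 of Theorem A.

**Proof of Theorem B.** We use the following parts of the endoscopic classification.

**(E1)** If $\pi$ is a subquotient of $\sigma'\rtimes\pi'$, then $\phi_\pi$ and $\phi_{\sigma'}\oplus\phi_{\pi'}\oplus\phi_{\sigma'^\dagger}^\vee$ have the same underlying semisimple Weil group representation. See [Ar, CZ, I] for the correspondence and [AMS] for its compatibility with cuspidal support.

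**(E2)** Every automorphic representation $\pi$ of $\mathbf G$ has an Arthur parameter. It gives the Satake parameter of $\pi$ at each unramified place outside a finite set independent of $\pi$ [Sh]. If it is generic, its localizations are the parameters $\phi_{\pi_{\mathfrak q}}$ at all places [CZ, §2; I].

By (E1), the expansions of $\gamma(s,\phi_\sigma\otimes\phi_\pi^\vee)^{-1}$ have coefficients that are regular functions of the cuspidal support of $\pi$. So they define a central series $\Theta'_V$.

At a good place, a non-generic Arthur parameter has two Satake eigenvalues whose ratio is the residue cardinality. This is a proper closed condition. So there is a nonzero spherical Hecke operator $T$ that kills all such $\pi$.

Let $\pi$ meet $T\mathcal A$. We claim that for sufficiently deep $\Sigma$ and $\mathfrak q\in S\setminus\{\mathfrak p\}$,
$$\gamma(s,\phi_{\Sigma_{\mathfrak q}}\otimes\phi_{\pi_{\mathfrak q}}^\vee)=\gamma(s,\phi_{\Sigma_{\mathfrak q}}\otimes\phi^0_{\mathbf V_{\mathfrak q}}).$$
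By multiplicativity we may replace $\Sigma_{\mathfrak q}$ by a character. At finite places the claim is (4.3), since the two determinants agree on $k_{\mathfrak q}^\times$.

At infinity, $\phi_{\pi_{\mathfrak q}}$ is the discrete parameter with the infinitesimal character of the trivial representation. Over $\mathbb C$, the gamma factor of $z^\alpha\bar z^\beta$ is a function of $\alpha$ times a function of $\beta$, which proves the claim. Over $\mathbb R$, it follows from
$$\gamma(s,\mathrm{Ind}\,(z/\bar z)^j)=\gamma(s+j,\mathrm{sgn}^i)\,\gamma(s-j,\mathrm{sgn}^{i+2j+1}),\qquad i=0,1,\quad j\in\tfrac12\mathbb Z_{\geq0}.$$

The Rankin–Selberg functional equation now gives $\mathcal G(s,\pi)=\gamma(s,\phi_\sigma\otimes\phi_{\pi_{\mathfrak p}}^\vee)$. By (7.2) and Lemma 6, $\Theta_V=\Theta'_V$. ∎

For $m=2$, the inputs to this proof are classical: automorphic induction for $SO(2)$, and base change for $U(2)$ [R]. So for a hyperbolic plane $V$ we have, without the general classification,
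$$\Theta_V(s)\ \text{ acts on }\ \chi\rtimes1\ \text{ by }\ \gamma(s,\sigma\chi^{-1})^{-1}\gamma(s,\sigma\chi^\dagger)^{-1}. \tag{7.3}$$

## 8. Bessel data of arbitrary length

We prove two statements together, by induction on $m=\dim V$.

**P(m).** For every datum and every smooth $\pi$, identity (7.1) holds after projection to $J(\pi)$.

**M(m).** $\Theta_V(s)$ acts on $\sigma'\rtimes\pi'$ by
$$\Theta_{V'}(s;\pi')\big/\big(\gamma(s,\sigma\times\sigma'^\vee)\,\gamma(s,\sigma\times\sigma'^\dagger)\big).$$
Here $\sigma'$ is irreducible generic, $\pi'$ is irreducible, and either $V'\ne0$ or $m=2$.

These give (1.3) and part 2 of Theorem A.

### P up to dimension $m$ implies M(m)

The case $m=2$ is (7.3). If $V'\neq0$, choose an irreducible $\tau$ with $\mathcal B(\pi',\tau)\ne0$. After a general unramified twist of $\sigma'$, the representation $\sigma'\rtimes\pi'$ is irreducible, and by Lemma 1 it has a Bessel functional with values in $\tau$.

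Apply P to both representations and use (2.2). The factor $\Gamma$ is the same for both, since it is unchanged by adding hyperbolic planes. This proves M(m) for general twists. Each coefficient of $\Theta_V$ acts polynomially on the family, so M(m) holds for all twists.

### M below dimension $m$ implies P(m)

We use induction on $r$. The case $r=0$ is (7.1), so let $r\ge1$.

By naturality we may take $\pi=C_c^\infty(G)$. It suffices to test the identity against the functionals
$$b(\varphi)=\int_H\int_{U_r}\varphi(hu)\,\psi(u)\,\tau(h)v_0\,du\,dh,\qquad\tau\text{ irreducible},\ v_0\in\tau .$$
Indeed, operators commute with right translations, and the right translates of these functionals separate $J(\pi)$.

*A shorter datum.* For small $\varepsilon\in F^\times$, put $e^\varepsilon=e_1+\varepsilon e_0$. Its orthogonal complement in $V_1$ is $W^\varepsilon=W\oplus\Pi$, where $\Pi$ is a hyperbolic plane containing $e_1$. So $(W^\varepsilon;e^\varepsilon,e_{\pm2},\dots,e_{\pm r})$ is a datum of length $r-1$. We mark its objects with $\varepsilon$.

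Its unipotent group $U'$ does not depend on $\varepsilon$, and $U_r=U_1\ltimes U'$. On any compact subset of $U'$ or of $N$, we have $\psi^\varepsilon=\psi$ for small $\varepsilon$. Since $Q(e^\varepsilon)=\varepsilon^2Q(e_0)$,
$$\Gamma^\varepsilon=\omega_{\sigma_s}(\varepsilon^2)\,\Gamma. \tag{8.1}$$

*Approximating $b$.* Let $\mathsf m(\alpha)$ be the torus element that multiplies $e_1$ by $\alpha$. The stabilizer of $Ee_1$ in $G(W^\varepsilon)$ is
$$P^\varepsilon=\{h\,u(x,t)\,\mathsf m(\alpha):\ h\in H,\ u(x,t)\in U_1,\ \alpha=1-\varepsilon\langle e_0,x\rangle\ne0\}.$$
Its left Haar measure is $dh\,du$ times a fixed power of $|\alpha|$. Choose $\chi$ attached to $-1/\varepsilon$, and put
$$b^\varepsilon(\varphi)=\int_{P^\varepsilon}\int_{U'}\varphi(yu)\,\psi^\varepsilon(u)\,(\delta_{P^\varepsilon}^{1/2}\chi\otimes\tau)(y)v_0\;du\,d_ly .$$
By Frobenius reciprocity, $b^\varepsilon$ is a Bessel functional for the shorter datum with values in $\chi\rtimes\tau$, followed by evaluation at $1$.

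On the support of a fixed $\varphi$, the variables $h,x,t,u$ are bounded independently of $\varepsilon$. So $\alpha\to1$ uniformly, and $\chi(\alpha)=\psi_E(\langle e_0,x\rangle)$ for small $\varepsilon$. Therefore
$$b^\varepsilon(\varphi)=b(\varphi)\quad\text{for all sufficiently small }\varepsilon. \tag{8.2}$$

Since $\dim W^\varepsilon<m$, statement M applies to $\chi\rtimes\tau$. Use (4.3) and $\gamma(\frac12,\chi)\gamma(\frac12,\chi^{-1})=\chi(-1)$. This shows that $\Theta_{W^\varepsilon}(s+\frac12)$ acts on $\chi\rtimes\tau$ by
$$\chi(-1)^n\,\omega_{\sigma_s}(-\varepsilon^2)^{-1}\,\Theta_W(s+\tfrac12;\tau). \tag{8.3}$$

*Comparing representatives.* Let $z_\varepsilon\in P^\varepsilon$ be $-1$ on $\Pi$ and $1$ on $\Pi^\perp$. Then $b^\varepsilon\circ\pi(z_\varepsilon)=\chi(-1)b^\varepsilon$. By (1.1),
$$\dot w^\varepsilon=(-1_n,z_\varepsilon^n)\,\dot w,\qquad(\dot w^\varepsilon)^2=\dot w^2 .$$
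Fix $v\in\pi$, and choose $f\in I^0$ with $\Lambda(f)=v$. The first relation gives
$$\Lambda^\varepsilon(f)=\omega_\sigma(-1)\,\pi(z_\varepsilon)^nv\quad\text{for small }\varepsilon .$$

The second relation gives $A^\varepsilon f(\dot w^\varepsilon u)=Af(\dot wu)$, since both equal $\int_{\bar N}f(\bar u\,\dot w^2u)\,d\bar u$. The expansion of this function in $X^{-1}$ has bounded degree in $X$, and each coefficient has compact support in $u$. So each coefficient of $\Lambda'^\varepsilon(A^\varepsilon f)$ equals the corresponding coefficient of $\Lambda'(Af)=\kappa v$ once $\varepsilon$ is small.

*Passing to the limit.* Apply the identity for the shorter datum to the vector $\Lambda^\varepsilon(f)$ and the functional $b^\varepsilon$. By (8.1) and (8.3), both sides carry the factor $\omega_\sigma(-1)\chi(-1)^n$, and the powers of $\varepsilon$ cancel. What remains is
$$b^\varepsilon(\Theta_Vv)=\Gamma(s,\sigma)\,\Theta_W(s+\tfrac12;\tau)\;b^\varepsilon\big(\Lambda'^\varepsilon(A^\varepsilon f)\big).$$
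Any one coefficient of this identity involves only finitely many vectors of $\pi$, and these do not depend on $\varepsilon$ once it is small. By (8.2),
$$b(\Theta_Vv)=\Gamma(s,\sigma)\,\Theta_W(s+\tfrac12;\tau)\,b(\kappa v).$$
This proves P(m) and completes the proof of Theorem A. ∎
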